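\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ecl}{E_{\rm cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dielectric localization of the XXZ chain by local ohmic and subohmic baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an XXZ spin chain with an independent harmonic bath of exponent $0<s\le1$ on each site, and we treat the lattice Hamiltonian without bosonization. At zero temperature and small exchange, we prove that the spins freeze and that the system is an insulator with finite polarizability. This holds at every magnetization and anisotropy and in any dimension, for all subohmic baths and for strong ohmic baths. The optical weight below frequency $\omega$ is at most of order $\omega^{2+s}$. For the antiferromagnetic chain at nonzero, unsaturated magnetization we prove a matching lower bound. In this integrated sense the conductivity at strong dissipation scales as $\omega^{1+s}$, instead of the $\omega^{1-s}$ found from the bosonized action.
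\end{abstract}

\maketitle

\section{Introduction}

A slow environment can stop a two-level system from tunneling \cite{Leggett}. For a single spin, this localization is understood rigorously through a mapping to a long-range Ising chain \cite{SD,Betz}. The many-body version, in which particles hop between sites that each carry a bath, has mostly been studied by bosonization \cite{Cazalilla,Maj1,Maj2}.

Majumdar, Foini, Giamarchi and Rosso \cite{Maj2} analyzed the bosonized incommensurate XXZ chain by a variational method and by simulations. They found a gapless spin density wave with inverse propagator $q^2+|\omega|^s$, where $s$ is the bath exponent. Its conductivity at imaginary frequency is $\sigma(i\nu)\propto\nu^{1-s}$, so it is insulating for $s<1$ and resistive for $s=1$. The functional renormalization group has since recovered this propagator \cite{FRG}, and the transition from this phase to the Mott insulator has been described \cite{Worldline}. For the lattice Hamiltonian, Monte Carlo simulations of the ohmic case found a homogeneous conducting liquid at strong dissipation \cite{Cai}.

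In this work we determine the low-frequency conductivity of the lattice Hamiltonian when the baths dominate the exchange. We prove the bath-induced localization proposed in Ref.~\cite{Maj2}, and show that it is stronger than predicted in three ways. It includes the ohmic case, it occurs in every dimension, and the conductivity obeys $\sigma(i\nu)\le C\nu$, as in a dielectric. For the incommensurate antiferromagnetic chain we also obtain the exact absorption exponent.

The main obstacle is that exponentially many classical configurations compete at a generic filling, so there is no known reference state to expand around. We avoid choosing one by using estimates that do not depend on the Ising energy. They combine Gaussian domination \cite{DLS,FILS}, a multiscale argument in the spirit of those for the $1/r^2$ Ising chain \cite{FS,DGT}, and the exchange of clusters between two replicas \cite{vdB,Sheffield}.

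Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:gauss} derives the basic inequality. Section~\ref{sec:order} treats the order parameter and the two-point function, and Sec.~\ref{sec:cond} the conductivity. We conclude in Sec.~\ref{sec:concl}. Two estimates needed for the lower bound are proved in the appendices.

\section{Model}\label{sec:model}

We place Pauli spins on the $N=L^d$ sites of $\{1,\dots,L\}^d$, with open boundaries and fixed total magnetization $M$:
\begin{align}
H={}&\sum_{\langle ij\rangle}\big[J_z\sigma^z_i\sigma^z_j+J_{xy}(\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j)\big]+\sum_jh_j\sigma^z_j\nonumber\\
&+\sum_{jk}\Big[\frac{P_{jk}^2}{2m_k}+\frac{m_k\Omega_k^2}{2}X_{jk}^2+\lambda_k\sigma^z_jX_{jk}\Big].
\end{align}
For $d=1$ and a uniform field this is the Hamiltonian of Ref.~\cite{Maj2}. The spectral function $\frac\pi2\sum_k\frac{\lambda_k^2}{m_k\Omega_k}\delta(\Omega-\Omega_k)$ equals $\pi\alpha\Omega^s$ below a cutoff $\Omega_c$ and vanishes above it. A rotation of one sublattice brings the exchange term to the form $-t\sum_bV_b$. Here $t=2|J_{xy}|$, and $V_b$, of norm one, swaps antiparallel spins on the bond $b$.

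The baths enter through
\begin{align}
D(\tau)&=\alpha\int_0^{\Omega_c}\Omega^se^{-\Omega|\tau|}d\Omega\sim\frac{\alpha\Gamma(1+s)}{|\tau|^{1+s}},\\
A(\omega)&=\int_{\mathbb R} D(\tau)(1-\cos\omega\tau)\,d\tau\nonumber\\
&=2\alpha\int_0^{\Omega_c}\frac{\omega^2\,\Omega^{s-1}}{\Omega^2+\omega^2}\,d\Omega .
\end{align}
Expanding in $t$ and integrating out the oscillators gives a probability measure $\PP$ on paths $\sigma_j(\tau)=\pm1$, with $\tau$ on a circle of length $\beta$. A path changes only by swaps, which we call hops. Its weight is
\begin{equation}\label{weight}
t^{\#\text{hops}}\exp\Big(-\int_0^\beta\Ecl(\sigma(\tau))\,d\tau-S[\sigma]\Big),
\end{equation}
where $\Ecl$ collects the $J_z$ and $h_j$ terms and
\begin{align}
S[\sigma]&=\frac14\sum_j\iint D_\beta(\tau-\tau')[\sigma_j(\tau)-\sigma_j(\tau')]^2\nonumber\\
&=\frac12\sum_j(\sigma_j,A\sigma_j).
\end{align}
Here $D_\beta$ is the periodization of $D$, $(\cdot,\cdot)$ is the $L^2$ product, and $A$ acts as a Fourier multiplier. Zero temperature means $\beta\to\infty$ at fixed $L$, along any sequence for which the correlations converge.

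The order parameter is the pattern
\begin{equation}
\eta_j=\operatorname{sign}\int_0^\beta\sigma_j(\tau)\,d\tau ,
\end{equation}
and fluctuations around it are measured by $G_{ij}(\tau)=\Cov(\sigma_i(0),\sigma_j(\tau)\,|\,\eta)$.

Transport is encoded in the polarization $\Pi=\frac12\sum_jj_1\sigma^z_j$, where $j_1$ is the first coordinate of $j$. At zero temperature $N^{-1}\langle\Pi(\tau)\Pi(0)\rangle=\int_{[0,\infty)}e^{-E\tau}d\mu(E)$ with $\mu\ge0$. With unit charge, the Kubo formula reads
\begin{align}
\Sigma(\omega)&\equiv\int_0^\omega\operatorname{Re}\sigma(\omega')\,d\omega'=\pi\int_{(0,\omega]}E\,d\mu(E),\\
\sigma(i\nu)&=2\nu\int\frac{E}{E^2+\nu^2}\,d\mu(E).
\end{align}

The results involve one bath scale. Fix $g=24000$, a value we have not tried to optimize, and assume
\begin{equation}\label{bath}
0<s<1,\ \alpha>0\qquad\text{or}\qquad s=1,\ \pi\alpha>g .
\end{equation}
The ratio $A(\omega)/\omega$ decreases to zero, starting from $\infty$ if $s<1$ and from $\pi\alpha$ if $s=1$. Hence $A(\omega_*)=g\omega_*$ has a unique solution $\omega_*>0$. It diverges as $\alpha\to\infty$. For $s<1$ it scales as $\alpha^{1/(1-s)}$ at small $\alpha$.

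\textit{Result 1.} Assume Eq.~(\ref{bath}) and $t\le\eps_0\omega_*$, where $\eps_0>0$ depends only on $d$. Then, for all $L$, $M$, $J_z$ and $h_j$, all large $\beta$ and $|\tau|\le\beta/2$,
\begin{align}
\PP(\sigma_j(\tau)\ne\eta_j)&\le C_0\sqrt{t/\omega_*},\label{freeze}\\
\EE|G_{ij}(\tau)|&\le\frac{Ce^{-|i-j|}}{(1+|\tau|)^{1+s}}+\frac{CN}{\beta^2}.\label{decay}
\end{align}
At zero temperature, for all $\omega,\nu>0$,
\begin{equation}\label{upper}
\Sigma(\omega)\le C\omega^{2+s},\qquad\sigma(i\nu)\le C\nu .
\end{equation}
The constant $C_0$ depends only on $d$, and $C$ only on $d$ and the bath.

\textit{Result 2.} Assume Eq.~(\ref{bath}), $d=1$, $J_z>0$ and a uniform field. Let the density of minority spins, $\rho=(1-|M|/N)/2$, lie in $[\rho_0,\frac12-\rho_0]$ with $\rho_0>0$. For every sufficiently small $t>0$ there are $c_t,\omega_t>0$ such that, for all large $N$,
\begin{equation}\label{lower}
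\Sigma(\omega)\ge c_t\,\omega^{2+s},\qquad0<\omega<\omega_t .
\end{equation}

In the proofs, constants may change from line to line. They never depend on $N$ or $\beta$, and depend on $t$ only where indicated. We choose a unit of time between $1/\omega_*$ and $2/\omega_*$ that makes $\beta$ a power of two. Then $t\le2\eps_0$ and $g\le A(1)\le2g$, so
\begin{equation}\label{Abound}
A(\omega)\ge g\min(|\omega|,1),\qquad\int_1^\infty\! D\le\frac{A(1)}2\le g .
\end{equation}
The second bound uses $e^{-\Omega}\le(1+\Omega^2)^{-1}$.

\section{Gaussian domination}\label{sec:gauss}

\subsection{Basic inequality}

Choose bonds $b_1,\dots,b_q$ and sets of times $T_1,\dots,T_q$. Let $\mathcal N$ count the $q$-tuples of distinct hops whose $l$-th member lies on $b_l$ at a time in $T_l$. We claim that, for real functions $u_j$ of zero mean,
\begin{equation}\label{master}
\EE\big[\mathcal N e^{\sum_j(u_j,\sigma_j)}\big]\le e^{\frac12\sum_j(u_j,A^{-1}u_j)}\prod_{l=1}^q t|T_l| .
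\end{equation}

Start with finitely many oscillators. Up to a constant, their potentials are $\frac12m_k\Omega_k^2(X_{jk}+\lambda_k\sigma^z_j/m_k\Omega_k^2)^2$. Let $H(f)$ be the Hamiltonian in which $\sigma^z_j$ is replaced by $\sigma^z_j-f_j$ inside these squares. It is unitarily equivalent to $H(0)$, by a translation of the oscillators.

For step functions $f_j(\tau)$, consider the trace of the time-ordered exponential of $-\int H(f(\tau))d\tau$, with $V_{b_l}$ inserted at time $\tau_l$. Apply H\"older's inequality, using the Schatten norm of index $\beta/\delta\tau$ for each factor $e^{-\delta\tau H(f)}$ and the operator norm for each $V_{b_l}$. The trace is at most $\operatorname{Tr}e^{-\beta H(0)}$.

The path expansion of this trace has the weight (\ref{weight}) with $S[\sigma-f]$ in place of $S[\sigma]$, and with $q$ prescribed hops that carry no factor $t$. Integrating over $\tau_l\in T_l$ gives
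\begin{equation}
\EE\big[\mathcal Ne^{S[\sigma]-S[\sigma-f]}\big]\le\prod_lt|T_l| .
\end{equation}
At fixed $\beta$ and $N$, this extends by continuity to the continuous bath and to all $f_j\in L^2$. Taking $f_j=A^{-1}u_j$ proves Eq.~(\ref{master}). Its right-hand side does not contain $\Ecl$.

\subsection{Jumps and steps}

For $a\in\{1,2,4,\dots,\beta/4\}$ and $z\in a\mathbb Z$, let
\begin{equation}
\psi_{a,z}=a^{-1}\big(\mathbf 1_{[z-2a,z-a]}-\mathbf 1_{[z+a,z+2a]}\big).
\end{equation}
We use two kinds of elementary events:
\begin{itemize}
\item a \emph{jump}: $\sigma_j$ changes sign in a given interval $[z,z+1]$, $z\in\mathbb Z$;
\item a \emph{step}: $|(\psi_{a,z},\sigma_j)|\ge1$ for given $j,a,z$.
\end{itemize}
Any $q$ distinct jumps and $r$ distinct steps satisfy
\begin{equation}\label{elem}
\PP(\text{all occur})\le\eps^q\delta^r,\qquad\eps=2d\sqrt t,\quad\delta=2^{-244}.
\end{equation}

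To prove this, consider on one site a signed sum $u_a$ of $r_a$ distinct functions of scale $a$. At most two of them overlap, so $\|u_a\|^2\le4r_a/a$. Also $u_a=v_a'$, where $v_a$ is a signed sum of trapezoids of height one and width $4a$. At most four of these overlap, so $\|v_a\|^2\le16r_aa$. By Eq.~(\ref{Abound}),
\begin{equation}
\|A^{-1}u_a\|\le g^{-1}(\|v_a\|+\|u_a\|)\le6g^{-1}\sqrt{r_aa}.
\end{equation}
Hence $|(u_a,A^{-1}u_{a'})|\le12g^{-1}\sqrt{r_ar_{a'}}\sqrt{a/a'}$ for $a\le a'$. Since $12\sum_{l\in\mathbb Z}2^{-|l|/2}<70$, any signed sum $u$ of all $r$ functions obeys $\sum_j(u_j,A^{-1}u_j)\le70r/g$.

If all the events occur, then $\sum_j(u_j,\sigma_j)\ge r$ for one of the $2^r$ choices of signs. Each jump comes from a hop on one of at most $2d$ bonds, and any choice of these bonds prescribes at least $q/2$ distinct hops. Markov's inequality and Eq.~(\ref{master}), applied to $gu/70$, give the bound $(2d)^qt^{q/2}(2e^{-g/140})^r$. This implies Eq.~(\ref{elem}).

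\section{Order Parameter and Frozen Phase}\label{sec:order}

\subsection{Good and bad blocks}

For large $\beta$ we can write $\beta=B_0\cdots B_n$ with powers of two $2^{k+8}\le B_k\le4^{k+8}$. Set $\ell_0=1$ and $\ell_{k+1}=B_k\ell_k$, so that $\beta\le\ell_n^2$. For $k\le n$, cut the circle into $k$-blocks of length $\ell_k$. For odd $m$, let $mI$ be the union of the $m$ blocks centered on the block $I$.

Fix a site $j$. A $0$-block is \emph{good} if $\sigma_j$ is constant on it, and its sign is that constant. A $(k+1)$-block $I$ is good with sign $e$ if all $k$-blocks in $3I$, apart from a run of at most seven consecutive ones, are good with sign $e$. All other blocks are \emph{bad}.

Adjacent good blocks have the same sign (almost surely, at level $0$). By induction, $\sigma_j$ differs from the sign of a good block on a fraction of it no larger than $\sum_k7/B_k<1/8$.

If a $(k+1)$-block $I$ is bad, one of two cases occurs.
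\begin{itemize}
\item[(A)] The window $5I$ contains bad $k$-blocks $Q,Q'$ such that $7Q$ and $7Q'$ do not overlap.
\item[(B)] All bad $k$-blocks of $5I$ lie in a run of length at most seven.
\end{itemize}
In case (B), take the shortest such run. On each side of it the $k$-blocks of $5I$ share a sign. Because $I$ is bad, the run is nonempty, it lies in $3I$, and the two signs are opposite.

Let $Q$ be the first block of this run. For each power of two $a\in[8\ell_k,\ell_{k+1}/4]$, let $z$ be the first multiple of $a$ at or after the left end of $Q$. The two intervals of $\psi_{a,z}$ consist of good $k$-blocks of $5I$ and lie on opposite sides of the run. The corresponding step therefore occurs. This gives $\log_2B_k-4\ge\frac12\log_2B_k$ steps, all determined by $Q$.

Iterating down to level $0$, each bad block $I$ has a \emph{witness}: a set of distinct elementary events, located in $7I$, which all occur and include at least one jump. Give a witness the weight $\eps^q\delta^r$, and let $W_k$ be the total weight of the possible witnesses of a $k$-block. With $p=120$ we have $\delta=2^{-2(p+2)}$, so $W_0=\eps$ and
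\begin{equation}
W_{k+1}\le25B_k^2W_k^2+3B_k^{-p-1}W_k .
\end{equation}
The quantity $B_k^{p+2}\ell_k^{-p}$ is bounded by an absolute constant, because $\ell_k\ge2^{k(k-1)/2}$. For small $\eps$, induction then gives $W_k\le\eps\ell_k^{-p}$.

Now take blocks $Q_1,\dots,Q_m$ of any levels and on any sites, such that the intervals $7Q_l$ on a common site do not overlap. Their witnesses are disjoint, and Eq.~(\ref{elem}) yields
\begin{equation}\label{blocks}
\PP(Q_1,\dots,Q_m\text{ are bad})\le\prod_l\eps|Q_l|^{-p}.
\end{equation}

\subsection{Freezing}

Suppose that no $n$-block on site $j$ is bad. Then they all have the sign $\eta_j$. If $\sigma_j(\tau)\ne\eta_j$, take the largest block containing $\tau$ that is not good with sign $\eta_j$. It belongs to the exceptional run of its parent, so a good block of sign $\eta_j$ lies within seven blocks of it. Adjacent good blocks share their sign, so $\tau\in15Q$ for some bad block $Q$.

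On each site, go through the bad blocks in order of decreasing length. \emph{Select} $Q$ if $7Q$ overlaps no $7Q'$ with $Q'$ already selected. Define the \emph{cell} of a block $Q$ as the closed interval $29Q$, or as the whole circle if $Q$ has level $n$.

For every bad $Q'$, the interval $15Q'$ lies in the cell of a selected block. The selected cells therefore cover all times at which $\sigma_j\ne\eta_j$. Summing Eq.~(\ref{blocks}) over the cells that contain $\tau$ gives $\PP(\sigma_j(\tau)\ne\eta_j)\le C_0\eps$, which is Eq.~(\ref{freeze}). The probability that some $n$-block on some site is bad is $O(N\beta^{-2})$.

\subsection{Two-point correlation function}\label{sec:two}

Let $\PP_2$ be the law of two paths $\sigma,\sigma'$ obtained by drawing $\eta$ and then drawing the paths independently given $\eta$. Each copy has law $\PP$. With $w=(\sigma-\sigma')/2$,
\begin{equation}
G_{ij}(\tau)=2\,\EE_2[w_i(0)w_j(\tau)\,|\,\eta].
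\end{equation}

\textit{Exchange of clusters}: A \emph{segment} is the closure of a maximal time interval on which $w_j\ne0$. Almost surely all hop times are distinct. Hence $w_j$ is constant inside a segment, and each hop of either copy is an endpoint of a segment on both of its sites. Join segments on neighboring sites when their time intervals meet, and call the components \emph{islands}.

Let $\mathcal G$ be the event that
\begin{itemize}
\item on each site, $\sigma_j=\sigma_j'=\eta_j$ on more than half of the circle;
\item no island extends over all times.
\end{itemize}
The sum of $w_j(\tau)$ over an island does not depend on $\tau$, so it vanishes on $\mathcal G$. Exchanging the two copies on an island thus produces an admissible pair of paths with the same $M$, the same $\eta$ and the same islands, and this pair is again in $\mathcal G$.

The exchange preserves the total number of hops and the sum $\sigma+\sigma'$. It preserves $\Ecl(\sigma)+\Ecl(\sigma')$, because equal-time products $w_iw_j$ on a bond are nonzero only within an island. The only factor of the weight that changes is
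\begin{equation}
\prod_{\{T,T'\}}e^{2D_{TT'}w_Tw_{T'}},\qquad D_{TT'}=\int_T\!\int_{T'}D_\beta ,
\end{equation}
where $T\ne T'$ are segments on a common site.

This is a ferromagnetic Ising weight, to which we apply the Edwards--Sokal construction \cite{ES}. On each site, draw a Poisson process of unordered pairs of times with intensity $4D_\beta(\tau-\tau')$, independently of the paths. Connect $T$ and $T'$ if $w_T=w_{T'}$ and some pair has an end in each. Islands merge in this way into \emph{clusters}. The joint weight is invariant under exchanging the copies on any one cluster. On $\mathcal G$, points in different clusters therefore contribute nothing to $G_{ij}$, and
\begin{equation}\label{swap}
\EE|G_{ij}(\tau)|\le2\PP_2\big((i,0)\leftrightarrow(j,\tau)\big)+2\PP_2(\mathcal G^c),
\end{equation}
where $\leftrightarrow$ means that the points are in the same cluster.

\textit{A graph of cells}: A \emph{vertex} $v$ consists of a site, a copy and a block. Let $\ell_v$ be the length of the block and $|v|\le29\ell_v^2$ the length of its cell. The vertex is \emph{present} if its block is selected. Equation~(\ref{blocks}) and the Cauchy--Schwarz inequality between the copies give, for distinct vertices,
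\begin{equation}\label{present}
\PP_2(v_1,\dots,v_m\text{ present})\le\prod_l(\eps\ell_{v_l}^{-p})^{1/2}.
\end{equation}

Two vertices are \emph{adjacent} if their sites are equal or neighboring and their cells are within distance one. Two nonadjacent vertices on the same site are \emph{linked} if a Poisson pair has an end in each cell. Where $w\ne0$, one copy differs from $\eta$, so the present cells cover all segments. Thus $(i,0)\leftrightarrow(j,\tau)$ implies a path of present vertices, successively adjacent or linked, whose first and last cells contain the two points.

Cells containing the same end of a pair are adjacent. Consequently, different links of a shortest path use different pairs. The same holds for a spanning tree with as few links as possible. Let $\gamma(v,v')$ be $1$ for adjacent vertices, the integral of $4D_\beta$ over the two cells for nonadjacent vertices on one site, and $0$ otherwise. By the Poisson moment formula, a given path or tree of this kind has probability at most $\prod\gamma$ times the probability that its vertices are present.

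\textit{Sum over paths}: At most $C_0|v'|$ vertices $v'$ of a given level have a cell containing a given point. Together with Eq.~(\ref{Abound}) this gives
\begin{equation}\label{edges}
\sum_{v'\text{ of level }k}\gamma(v,v')\le C_0|v||v'| .
\end{equation}
The paths of $m$ vertices starting from a given point thus have total weight at most $(C_0\sqrt\eps\sum_k\ell_k^{4-p/2})^m$. For small $\eps_0$ this is below $e^{-2m}$, even if each vertex carries an extra factor $|v|^2$.

A path from $(i,0)$ to $(j,\tau)$ has $m>|i-j|$. One of its cells, or one of the gaps between successive cells, has length at least $r=|\tau|/2m$. Suppose $r>1$.
\begin{itemize}
\item For a long cell, we insert the factor $(|v|/r)^2\ge1$.
\item A long gap is a link with $\gamma\le C|v||v'|r^{-1-s}$. We sum the two remaining pieces of the path from their fixed ends.
\end{itemize}
If $r\le1$, then $(1+|\tau|)^2\le9m^2$. In all cases the paths of $m$ vertices weigh at most $Cm^3e^{-2m}(1+|\tau|)^{-1-s}$. Summing over $m$,
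\begin{equation}
\PP_2\big((i,0)\leftrightarrow(j,\tau)\big)\le\frac{Ce^{-|i-j|}}{(1+|\tau|)^{1+s}} .
\end{equation}

An island extending over all times gives a path without links from time $0$ to time $\beta/2$. By the long-cell bound, this has probability at most $CN\beta^{-2}$. The first condition in $\mathcal G$ can fail only if an $n$-block is bad. Hence $\PP_2(\mathcal G^c)\le CN\beta^{-2}$, and Eq.~(\ref{swap}) gives Eq.~(\ref{decay}).

\section{Conductivity}\label{sec:cond}

\subsection{Upper bound}

Since $M$ is fixed, $\sum_iG_{ij}=\sum_jG_{ij}=0$. Therefore
\begin{align}
C_\Pi(\tau)&\equiv N^{-1}\EE\Cov(\Pi(0),\Pi(\tau)\,|\,\eta)\nonumber\\
&=-\frac1{8N}\sum_{ij}(i_1-j_1)^2\,\EE G_{ij}(\tau).
\end{align}
The pattern $\eta$ is invariant under time translations, so $C_\Pi$ differs from $N^{-1}\langle\Pi(\tau)\Pi(0)\rangle$ by a constant. By Eq.~(\ref{decay}), its zero-temperature limit decays at large $\tau$. The constant thus tends to $\mu(\{0\})$, and
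\begin{equation}\label{Cup}
C_\Pi(\tau)=\int_{(0,\infty)}e^{-E\tau}d\mu(E)\le\frac{C}{(1+\tau)^{1+s}} .
\end{equation}
It follows that $\mu((0,\omega])\le e\,C_\Pi(1/\omega)\le C\omega^{1+s}$, and that $\sigma(i\nu)\le2\nu\int_0^\infty C_\Pi\le C\nu$. This proves Eq.~(\ref{upper}) and completes Result~1.

The bounds are uniform in $N$. In any thermodynamic limit there is thus no Drude peak, the DC conductivity $\sigma(i0^+)$ vanishes, and the polarizability $\lim_{\nu\to0}\sigma(i\nu)/\nu$ is finite.

\subsection{Lower bound}

We now take the hypotheses of Result~2, and constants may also depend on $J_z$ and $\rho_0$. The mechanism is that of the Shiba relation for a single spin \cite{Shiba,SW}. A uniform electric field changes the density on any site whose two neighbors are frozen differently, and the bath of that site then absorbs energy.

For $1<j<N$ let $c_j=\eta_j(\eta_{j+1}-\eta_{j-1})/2$, and let $c_1=c_N=0$. We call $j$ \emph{asymmetric} if $c_j\ne0$. Define
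\begin{equation}
\chi(u)=\frac1N\sum_j\EE\big[c_j\Cov(\sigma_j(0),\Pi(u)\,|\,\eta)\big].
\end{equation}
The covariance equals $\frac12\sum_i(i-j)G_{ji}(u)$. Hence $|\chi(u)|\le C(1+|u|)^{-1-s}$, up to an error whose integral vanishes as $\beta\to\infty$. The appendices show that, for small $t$ and large $N$,
\begin{equation}\label{static}
\liminf_{\beta\to\infty}\int\chi(u)\,du\ge ct^2 .
\end{equation}

Fix $\tau\ge1$ and consider the slow bath coordinate $Y_j=-\sum_k\lambda_ke^{-\Omega_k\tau}X_{jk}$. Given the spin paths,
\begin{equation}
Y_j=\kappa*\sigma_j+\zeta_j,\qquad\kappa(u)=D(|u|+\tau).
\end{equation}
The $\zeta_j$ are independent centered Gaussian processes with covariance $D(|u|+2\tau)$. Both kernels are periodized at finite $\beta$. Set
\begin{equation}
F=\Pi-\EE[\Pi|\eta],\qquad\Psi=\sum_jc_j\big(Y_j-\EE[Y_j|\eta]\big).
\end{equation}

The joint measure of spins and oscillators is reflection positive. Indeed, given the configurations at times $0$ and $\beta/2$, the two half circles are independent and have mirror-image laws. Unless an $n$-block is bad, $\eta$ is also the majority sign on each half circle. As $\beta\to\infty$, we may therefore treat $F(\tau/2)$ and $\Psi(\tau/2)$ as functions of one half. The Cauchy--Schwarz inequality gives, in this limit,
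\begin{equation}\label{RP}
\EE[F(\tau)\Psi(0)]^2\le NC_\Pi(\tau)\,\EE[\Psi(\tau)\Psi(0)].
\end{equation}

On the left, $\EE[F(\tau)\Psi(0)]=N\int\kappa(\tau-u)\chi(u)\,du$. The ratio $\kappa(\tau-u)/D(2\tau)$ is bounded, and tends to one at fixed $u$ as $\tau\to\infty$. By Eq.~(\ref{static}) and the integrable bound on $\chi$,
\begin{equation}
\EE[F(\tau)\Psi(0)]\ge\tfrac12ct^2ND(2\tau)
\end{equation}
for $\tau\ge\tau_t$, with $\tau_t$ independent of $N$. On the right, Eq.~(\ref{decay}) and $\|\kappa\|_2^2\le C\tau^{-1-2s}$ give
\begin{equation}
\EE[\Psi(\tau)\Psi(0)]\le ND(3\tau)+CN\|\kappa\|_2^2\le\frac{CN}{\tau^{1+s}} .
\end{equation}
Equation~(\ref{RP}) now yields
\begin{equation}\label{Clow}
C_\Pi(\tau)\ge ct^4\tau^{-1-s},\qquad\tau\ge\tau_t .
\end{equation}

To pass to frequencies, put $\tau=\Lambda/\omega$ and take $0<a<1$. Then
\begin{align}
\mu((a\omega,\omega])\ge{}&C_\Pi(\tau)-e^{-\Lambda/2}C_\Pi(\tau/2)\nonumber\\
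&-\mu((0,a\omega]).
\end{align}
Choose $\Lambda$ large and then $a$ small, depending on $t$. By Eqs.~(\ref{Cup}) and (\ref{Clow}), the right side is at least $c_t\omega^{1+s}$ for $\omega\le\Lambda/\tau_t$. Since $\Sigma(\omega)\ge\pi a\omega\,\mu((a\omega,\omega])$, Result~2 follows.

\section{Conclusions}\label{sec:concl}

We have proved that local subohmic baths, and strong ohmic ones, turn the lattice XXZ model into a dielectric at small exchange, whatever the filling. Each spin stays close to a frozen value $\pm1$. In the incommensurate antiferromagnetic chain the absorption remains gapless, with $\Sigma(\omega)$ bounded above and below by multiples of $\omega^{2+s}$. The bosonized theory gives $\Sigma(\omega)\propto\omega^{2-s}$.

It follows that neither the conductivity law of Refs.~\cite{Maj1,Maj2} nor the conducting liquid of Ref.~\cite{Cai} can persist to arbitrarily strong dissipation on the lattice. Our bounds do not exclude them at weaker coupling. Some restriction such as Eq.~(\ref{bath}) is necessary for Result~1: two sites at $M=0$ form a spin-boson model, which does not freeze for $s>1$ or for weak ohmic coupling \cite{Leggett}.

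Several questions remain open. Our constants, and the ohmic threshold in particular, are far too crude to locate a transition. We control the integrated optical weight and not $\operatorname{Re}\sigma$ pointwise. We have also obtained only local information on the pattern $\eta$, and have not shown that it has a Bragg peak at $2q_F$.

\appendix

\section{Density of asymmetric sites}\label{app:density}

Here $o(1)$ denotes a quantity that, after $\beta\to\infty$, tends to zero as $t\to0$ and $N\to\infty$, with no relation between the two. We show that
\begin{equation}\label{asym}
\frac1N\sum_j\EE|c_j|\ge2\min(\rho,1-2\rho)-o(1).
\end{equation}
The argument is a controlled form of second-order perturbation theory in $t$, which was used formally in Ref.~\cite{Cai}.

\textit{Rate of hops}: Let $\Delta_b$ be the change of $\Ecl$ caused by swapping an antiparallel bond $b$ of $\sigma(0)$. We allow an extra field $\pm h_0$ on each site, with $h_0$ fixed, so $\Delta_b$ takes finitely many values. Define
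\begin{align}
\Phi(u)&=8\int_0^\infty\min(r,u)D(r)\,dr,\\
e(\Delta)&=\int_0^\infty e^{-\Delta u-\Phi(u)}du\qquad(\Delta\ge0).
\end{align}
The function $\Phi$ is the bath action of a swap undone after a time $u$. It grows as $u^{1-s}$ for $s<1$ and as $8\alpha\ln u$ for $s=1$, so $e^{-\Phi/2}$ is integrable. Set $e_b=e(\Delta_b)$ if $b$ is antiparallel with $\Delta_b\ge0$, and $e_b=0$ otherwise. We claim that the mean number of hops per unit time on $b$ is
\begin{equation}\label{rate}
r_b=2t^2\big(\EE e_b+o(1)\big).
\end{equation}

Let $U=t^{-1/20}$ and $R=t^{-1/10}$. Call a hop \emph{nearby} if it touches a site of $b$ or a neighbor of one. Two classes of hops on $b$ are negligible.
\begin{itemize}
\item Those with two other nearby hops within time $2R$ have rate $O(t^3R^2)$, by Eq.~(\ref{master}).
\item Those for which a site of $b$ has no other sign change within time $U$ force at least $\log_2U-2$ steps. They have rate $O(U^{-244})$, by Eq.~(\ref{elem}).
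\end{itemize}
Every other hop belongs to a pair of hops on $b$, at times $v$ and $v+u$ with $u\le U$, that has no further nearby hop in $[v-R,v+R]$.

Consider such isolated pairs for all $u\le3U$. Deleting the pair is a bijection onto the paths with $b$ antiparallel and no nearby hop in this window. The absence of nearby hops has probability $1-O(tR)$. The pair multiplies the weight by $t^2e^{-\Delta_bu-\Phi(u)+\theta}$, where $\theta$ comes from times outside the window. As $\beta\to\infty$,
\begin{equation}
|\theta|\le16u\int_{R-3U}^\infty D=o(1)\,\Phi(u),
\end{equation}
because $\Phi(u)\ge8u\int_{3U}^\infty D$ and $R/U\to\infty$.

For $\Delta_b\ge0$, dominated convergence gives the contribution stated in Eq.~(\ref{rate}). For each value $\Delta_b<0$, the rate of pairs with $u\le U$ is at most $e^{-|\Delta_b|U+2\Phi(3U)}$ times the rate of pairs with $2U\le u\le3U$. The latter is at most $t$, so this contribution is $o(t^2)$. This proves Eq.~(\ref{rate}).

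\textit{Classical energy}: Let $Z(t)$ be the total weight (\ref{weight}) and $E_0=\min\Ecl$. We have $Z\ge e^{-\beta E_0}$, while the total weight with $\Ecl$ removed is at most $2^Ne^{\beta tN}$. Jensen's inequality gives
\begin{equation}\label{Ecl}
\EE\Ecl\le E_0+tN+\beta^{-1}N\ln2 .
\end{equation}
For $h_0=0$, each adjacent pair of minority spins costs $4J_z$. Their number $n_p$ thus has mean $O(tN)$.

Let $n_0$ be the number of antiparallel bonds with $\Delta_b=0$. These are the interior antiparallel bonds next to exactly one parallel bond. Apart from $O(n_p+1)$ exceptions, the other antiparallel bonds have $\Delta_b=4J_z$. Therefore
\begin{align}
\sum_be_b={}&2\rho Ne(4J_z)+[e(0)-e(4J_z)]\,n_0\nonumber\\
&+O(n_p+1).\label{count}
\end{align}
To the same accuracy, $n_0$ is twice the number of runs of two or more majority spins. So $n_0\le2N\min(\rho,1-2\rho)+O(n_p+1)$.

This bound is attained by a minimizer $\eta^\circ$ of $\Ecl$: isolate the minority spins and spread the remaining majority spins over as many gaps as possible. Let $Ne_*$ be the value of $\sum_be_b$ at $\eta^\circ$.

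\textit{Selection of the pattern}: Let $f(t)=(\beta N)^{-1}\ln[Z(t)/Z(0)]$. It is convex in $\ln t$, and $tf'(t)=N^{-1}\sum_br_b$. Integrating Eq.~(\ref{rate}) gives $f(t)\le t^2(e_*+o(1))$.

For the converse, add $-h_0\sum_j\eta^\circ_j\sigma_j$ to $\Ecl$, with $h_0>0$. This multiplies $Z(t)$ by at most $e^{\beta h_0N}$, and $Z(0)$ by at least $2^{-N}e^{\beta h_0N}$. Hence $f\ge f_{h_0}-\beta^{-1}\ln2$. In this field, Eq.~(\ref{Ecl}) shows that $\sigma(0)$ differs from $\eta^\circ$ on $O(tN/h_0)$ sites on average. Equation~(\ref{rate}) then gives
\begin{equation}
f_{h_0}(t)=t^2\Big(\frac1N\sum_be\big(\Delta_b(\eta^\circ)+4h_0\big)+o(1)\Big),
\end{equation}
where $b$ runs over the antiparallel bonds of $\eta^\circ$. Since $h_0$ is arbitrarily small, $f(t)=t^2(e_*+o(1))$.

By convexity, $tf'(t)\ge[f(t)-f(te^{-a})]/a$ for every $a>0$. Taking $a$ small gives $tf'(t)\ge2t^2(e_*-o(1))$. As $e(0)>e(4J_z)$, Eqs.~(\ref{rate}) and (\ref{count}) force $\EE n_0/N\ge2\min(\rho,1-2\rho)-o(1)$.

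Each bond counted by $n_0$ shares a site $j$ with a parallel bond. There $\sigma_{j-1}(0)\ne\sigma_{j+1}(0)$, and different bonds give different sites. By Eq.~(\ref{freeze}) we may replace $\sigma(0)$ by $\eta$, which proves Eq.~(\ref{asym}).

\section{Static response}\label{app:static}

We prove Eq.~(\ref{static}). The exchange of clusters preserves $\eta$. Up to an error that vanishes as $\beta\to\infty$, we thus have $\int\chi=N^{-1}\sum_j\EE_2[\Xi_j\mathbf 1_{\mathcal G}]$, where
\begin{equation}
\Xi_j=c_jw_j(0)\sum_i(i-j)\!\int\! w_i(u)\mathbf 1_{(j,0)\leftrightarrow(i,u)}\,du .
\end{equation}

When $w_j(0)\ne0$, consider the connected component of present vertices whose cells cover $(j,0)$. A cell \emph{contains} a hop of either copy if the hop touches its site at a time in the cell. Call the component \emph{large} if its cells contain at least three distinct hops, and \emph{small} otherwise.

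\textit{Small components}: On $\mathcal G$ every segment ends at two distinct hops. If the component is small, the cluster of $(j,0)$ therefore consists of two segments on the two sites of a bond. By the second condition in $\mathcal G$, they occupy the same time interval and have opposite $w$. We call such a cluster a \emph{bubble}.

The bond is antiparallel in $\eta$. Otherwise both copies would differ from $\eta$ on one of its sites at time $0$. The maximal intervals on which they differ are covered by the component, and their endpoints would supply four hops.

If $j$ is asymmetric and its cluster is a bubble on the antiparallel bond at $j$, the definition of $c_j$ makes $\Xi_j$ equal to the duration of the bubble. In particular it is positive. Any other nonzero $\Xi_j$ requires a large component.

\textit{Probability of a bubble}: By Eq.~(\ref{blocks}), with probability at least $\EE|c_j|-C\eps$ the site $j$ is asymmetric, no $n$-block is bad, and both copies equal $\eta$ within distance two of $j$ throughout $[-1,1]$.

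On this event, insert in the first copy a hop on the antiparallel bond at a time in $[-1,-\frac12]$, and its reverse at a time in $[\frac12,1]$. The insertion is injective, preserves $\eta$, and multiplies the weight by at least $ct^2$. The new island is a whole cluster if no Poisson pair ends in it, which has probability at least $\exp(-16\int D)$. As $\beta\to\infty$, bubbles on the antiparallel bond thus contribute at least
\begin{equation}\label{bubble}
ct^2\big(\EE|c_j|-C\eps\big).
\end{equation}

\textit{Removing the square root}: To bound the large components we first improve Eq.~(\ref{present}), using an averaging idea related to Ref.~\cite{BK}. Let $\mathcal A$ be the event in Eq.~(\ref{blocks}) for a fixed finite family of blocks, and let $P$ be the bound given there. Let $\bar{\mathcal A}$ be the average of its indicator over time translations by multiples of the largest block length.

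For all but a bounded number of translations, Eq.~(\ref{blocks}) applies to the family together with its translate. Since $\eta$ is translation invariant, Jensen's inequality gives
\begin{equation}
\EE\big[\PP(\mathcal A|\eta)^2\big]\le\EE\bar{\mathcal A}^2\le P^2+O(1/\beta).
\end{equation}
Cauchy--Schwarz between the copies now shows that, as $\beta\to\infty$, Eq.~(\ref{present}) holds without the square root.

The same argument, based on Eq.~(\ref{master}), bounds the limiting probability that given cells contain three hops by $C(t\sum|v|)^3$. The sums below converge uniformly in $\beta$ with the weights (\ref{present}), so these limiting bounds may be used term by term.

\textit{Large components}: Take a shortest path of vertices from $(j,0)$ to $(i,u)$, with $m$ vertices. The sum over $i$ with weight $|i-j|$ and the integral over $u$ cost at most $m$ times the length of the last cell. Paths with $m\ge5$ therefore contribute at most $\sum_{m\ge5}m(C\eps)^m\le Ct^{5/2}$.

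If $m\le4$, enlarge the path to a connected set of five present vertices, or to the whole component if it has fewer. The cells of this set contain three hops. For the whole component this is the definition of large. For five vertices, each has a hop of its own copy in its interval $7Q$, and a hop can serve in this way at most once on each of its two sites.

We combine the two limiting bounds with exponents $1/6$ and $5/6$. The probability that the set is present and contains three hops is then at most
\begin{equation}
Ct^{5/2}\Big(\sum_v|v|\Big)^{5/2}\prod_v\ell_v^{-20}.
\end{equation}
Now sum over spanning trees using Eq.~(\ref{edges}). Each $|v|$ appears with a power at most $4$ from the edges, $1$ from the root, $1$ from the integral over $u$, and $5/2$ from the last display. Since $|v|^{17/2}\le C\ell_v^{17}$, the sum over levels converges. Large components thus contribute at most $Ct^{5/2}$ in absolute value.

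Together with Eqs.~(\ref{bubble}) and (\ref{asym}), this gives
\begin{equation}
\liminf_{\beta\to\infty}\int\chi\ge ct^2\big[\min(\rho,1-2\rho)-o(1)\big]-Ct^{5/2},
\end{equation}
which is Eq.~(\ref{static}) for small $t$ and large $N$.

\end{document}
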